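\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Winding geodesics and diffraction in angle-deficit AdS$_3$:\\ the exact correlator at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We resum the GKPW two-point correlator in AdS$_3$ with a conical defect for arbitrary deficit angle, conformal dimension $\Delta$ and Lorentzian time. It equals a finite sum over geodesic images plus two integrals describing diffraction on the particle. The set of images depends on time: for $m\pi<t<(m+1)\pi$ it consists of those whose opening angle lies between $m\pi$ and $(m+1)\pi$. This formula gives all singularities of the correlator, and a continuous version of the geodesic approximation with an explicit uniform error bound. It also shows that for irrational deficit the usual image method is wrong by a factor exponential in $\Delta$ at almost every point with $t>\pi$. We extend the resummation to spinning particles and prove that for generic spin their mode sum violates boundary locality.
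\end{abstract}

\section{Introduction}

In holography \cite{Malda}, a boundary correlator can be computed from the bulk wave equation by the GKPW prescription \cite{GKP,Witten}, or estimated at large conformal dimension by a sum over geodesics \cite{BR}. AdS$_3$ with a point particle \cite{DJ} is a simple setting in which the two answers differ. The space is a cone of total angle $2\pi A$, geodesics can wind around its tip, and one has to decide which of them to include.

The comparison was made by Aref'eva and Khramtsov \cite{AK}. They computed the GKPW correlator for integer $\Delta$ and proved that it equals the sum over geodesic images when $1/A$ is an integer. For other $A$ they compared plots. They found discontinuities in the geodesic result, and a mismatch in the time dependence that persists at large $\Delta$. They suggested that scattering on the defect is responsible and left the corrections as an open problem.

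The image method was developed for moving particles and arbitrary time intervals in \cite{AAT,AKT}. Berenstein, Grabovsky and Li \cite{BGL} obtained the mode sum for real $\Delta$ and related it to heavy-light correlators, see also \cite{Grab}. Their reduction to geodesics again requires integer $1/A$. Li \cite{Li,Li2} treated spinning particles. For general parameters, including the static case, \cite{Li} represents the correlator by a sum over all windings, which diverges and is understood up to an infinite factor. Complex winding geodesics at timelike separation have recently been studied for twist correlators \cite{TEE}.

Our goal is an exact and convergent relation between the GKPW correlator and the geodesics for all $A$, $\Delta$ and $t$. It is given in Theorem~\ref{main}. The method descends from Sommerfeld's contour integral for a cone \cite{Somm,Dowker}, which was applied to Euclidean locally AdS$_3$ cones in \cite{IS,MS}. For $|t|<\pi$ our formula is the boundary version of that classical construction. What is new, to our knowledge, is the formula for all later times, in which the contributing geodesics change every half-period, together with its consequences in Theorems~\ref{uniform}--\ref{spin}.

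Section~\ref{setup} recalls the two prescriptions, and section~\ref{exact} proves the main formula. Sections~\ref{integer} and~\ref{noninteger} compare it with the image method for integer and non-integer $1/A$. Section~\ref{spinning} treats spinning particles.

\section{Setup}\label{setup}

\subsection{Scalar field on AdS$_3$ with a particle}

We consider a free scalar of mass squared $\Delta(\Delta-2)$ in the metric
\be\label{metric}
ds^2=\frac{-dt^2+d\rho^2+\sin^2\!\rho\,d\vt^2}{\cos^2\rho}\,,\qquad \vt\sim\vt+2\pi A\,,\qquad 0<A\le1\,.
\ee
The normalizable modes that are regular at the tip have angular momenta $\mu=l/A$, $l\in\Z$, and frequencies $\Delta+2n+|\mu|$, $n\ge0$. The boundary Wightman function is
\be\label{modes}
G(t,\vt)=\frac1A\sum_{l\in\Z}F_{|l|/A}(t)\,\e^{il\vt/A}\,,\qquad
F_\mu(t)=\sum_{n=0}^\infty c(n)\,c(n+\mu)\,\e^{-i(\Delta+2n+\mu)t}\,,
\ee
where
\be
c(x)=\frac{\Gamma(x+\Delta)}{\Gamma(\Delta)\,\Gamma(x+1)}\,.
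\ee
Up to normalization, this is the GKPW result of \cite{AK} for integer $\Delta$, and eqs.~(2.18)--(2.19) of \cite{BGL}, in rescaled coordinates, for real $\Delta$. We take it as our starting point, with any $\Delta>0$. The series converges absolutely for $\im t<0$, and real times are reached as $t-i0$. Since $G(-\bar t,\vt)=\overline{G(t,\vt)}$, it is enough to consider $\re t\ge0$.

\subsection{The correlator in empty AdS$_3$}

For $A=1$ the series factorizes and equals $g(t,\vt)$, where
\be\label{g}
g(t,\vp)=f(t-\vp)f(t+\vp)\,,\qquad f(x)=\e^{-i\Delta x/2}\,(1-\e^{-ix})^{-\Delta}\,,
\ee
with the principal branch of the power. This fixes a branch of $(2\cos t-2\cos\vp)^{-\Delta}$. As a function of complex $\vp$, $g$ is even, $2\pi$-periodic and $O(\e^{-\Delta|\im\vp|})$ at large $|\im\vp|$. It is holomorphic in $(t,\vp)$ away from the cuts
\be\label{cuts}
\vp\in t+2\pi\Z-i[0,\infty)\quad\text{(lower)},\qquad
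\vp\in -t+2\pi\Z+i[0,\infty)\quad\text{(upper)}.
\ee
For real $x\notin2\pi\Z$,
\be\label{phase}
f(x)=\e^{-i\pi\Delta\left(\lfloor x/2\pi\rfloor+1/2\right)}\,\left|2\sin\tfrac x2\right|^{-\Delta}.
\ee

\subsection{Geodesic image method}

Write $\vt_k=\vt+2\pi Ak$, $k\in\Z$. The image method of \cite{AK} assigns to the correlator, at all times, the value
\be\label{im}
G_{\rm im}(t,\vt)=\sideset{}{'}\sum_{|\vt_k|\le\pi}g(t,\vt_k)\,.
\ee
Here and below, a prime means that a term has weight $1/2$ if $|\vt_k|$ is a positive multiple of $\pi$. In the dual theory, $g(t,\vt_k)$ is the heavy-light Virasoro vacuum block \cite{FKW} in the channel with winding $k$. Choosing the images is therefore the same as choosing the terms in a sum over channels of the kind proposed in \cite{MMN,AHRS}.

\section{Resummation of the GKPW correlator for a static particle}\label{exact}

\subsection{Contour representation}

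Define
\be\label{K}
K(\vp,\vt)=\frac1{2A}\left[\cot\frac{\vp+\vt}{2A}+\cot\frac{\vp-\vt}{2A}\right]
=\frac1A\,\frac{\sin(\vp/A)}{\cos(\vt/A)-\cos(\vp/A)}\,.
\ee
The two cotangent terms have poles of unit residue at $\vp=-\vt_k$ and $\vp=\vt_k$ respectively.

Let $\im t<0$. Choose $\eta$ with $0<\eta<|\im t|$, and real $a,b$ with $\re t-\pi<a<\re t<b<\re t+\pi$. Let $H$ be the contour
\[
a-i\infty\ \to\ a-i\eta\ \to\ b-i\eta\ \to\ b-i\infty\,,
\]
which goes clockwise around one lower cut.

\begin{lemma}
For $\Delta>0$, $\im t<0$, $\mu\ge0$ and real $\vt$,
\be\label{hankel}
F_\mu(t)=\frac1{2\pi}\int_H g(t,\vp)\,\e^{-i\mu\vp}\,d\vp\,,\qquad
G(t,\vt)=\frac1{2\pi i}\int_H g(t,\vp)\,K(\vp,\vt)\,d\vp\,.
\ee
\end{lemma}

\begin{proof}
On $H$ the series $(1-\e^{-i(t+\vp)})^{-\Delta}=\sum_nc(n)\e^{-in(t+\vp)}$ converges uniformly, and the rest of the integrand is absolutely integrable. With $w=\e^{i(\vp-t)}$, the first integral becomes
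\[
\sum_{n}c(n)\,\e^{-i(\Delta+2n+\mu)t}\ \frac1{2\pi i}\int(1-w)^{-\Delta}\,w^{-n-\mu-1}\,dw\,.
\]
The $w$-contour comes from infinity below the cut $[1,\infty)$, crosses $(0,1)$ and returns above the cut. For $0<\Delta<1$ we collapse it onto the cut. The last factor is then
\[
\frac{\sin\pi\Delta}{\pi}\int_1^\infty(w-1)^{-\Delta}w^{-n-\mu-1}dw
=\frac{\sin\pi\Delta}{\pi}\,\frac{\Gamma(1-\Delta)\Gamma(n+\mu+\Delta)}{\Gamma(n+\mu+1)}=c(n+\mu)\,.
\]
The contour integral and $c(n+\mu)$ are both analytic for $\re\Delta>0$, so they agree for all $\Delta>0$. This proves the first formula. The second follows from the geometric series
\[
\frac1A\sum_{l\in\Z}\e^{-i|l|\vp/A+il\vt/A}=-iK(\vp,\vt)\,,
\]
which converges uniformly on $H$.
\end{proof}

For integer $\Delta$ the cut reduces to a pole, and $G=-\operatorname{Res}_{\vp=t}\,gK$. In particular
\be\label{D1}
G=-\frac{K(t,\vt)}{2\sin t}\qquad(\Delta=1)\,,
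\ee
which is the closed form found in \cite{AK}.

\subsection{Images and diffraction}

Introduce the kernel
\be\label{P}
P(s,\psi)=\frac1{2\pi A}\re\cot\frac{\psi+is}{2A}=\frac1{2\pi A}\,\frac{\sin(\psi/A)}{\cosh(s/A)-\cos(\psi/A)}\,,\qquad s>0\,.
\ee
It is odd and $2\pi A$-periodic in $\psi$. At fixed $\psi$ its sign is constant and its modulus is non-increasing in $s$. An elementary integration gives
\be\label{mass}
\int_0^\infty P(s,\psi)\,ds=\frac12-\frac{\psi}{2\pi A}\,,\qquad 0<\psi<2\pi A\,.
\ee
Hence $\int_0^\infty|P|\,ds\le\frac12$. As $\psi\to\pm0$, the measure $P\,ds$ tends to a point mass $\pm\frac12$ at $s=0$.

\begin{theorem}\label{main}
Let $\Delta>0$, let $m\ge0$ be an integer, and let $m\pi<\re t<(m+1)\pi$, $\im t\le0$. If $t$ is real, assume $t\ne|\vt_k|$ for all $k$. Then
\be\label{master}
\boxed{\ G(t,\vt)=\sideset{}{'}\sum_{m\pi\le|\vt_k|\le(m+1)\pi}g(t,\vt_k)\ +\ D_m(t,\vt)-D_{m+1}(t,\vt)\ }
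\ee
where
\be\label{D}
D_j(t,\vt)=\int_0^\infty g(t,j\pi+is)\,\big[P(s,j\pi+\vt)+P(s,j\pi-\vt)\big]\,ds\,.
\ee
\end{theorem}

\begin{proof}
First let $\im t<0$, and suppose that no $|\vt_k|$ equals $m\pi$ or $(m+1)\pi$. Take $a=m\pi$ and $b=(m+1)\pi$ in (\ref{hankel}).

By (\ref{cuts}), each upper cut lies inside a strip $m'\pi<\re\vp<(m'+1)\pi$ with $m'-m$ odd. So $g$ is holomorphic in the whole part of the strip $a\le\re\vp\le b$ above $H$. We move the horizontal piece of $H$ up to $+i\infty$, where its contribution vanishes because $g$ decays and $K$ is bounded. On the way it crosses the poles $\pm\vt_k$ in $(m\pi,(m+1)\pi)$. Since $g$ is even, their residues give the sum in (\ref{master}).

What remains is the line $\re\vp=m\pi$, directed upwards, and the line $\re\vp=(m+1)\pi$, directed downwards. Evenness and periodicity give $g(t,j\pi-is)=g(t,j\pi+is)$. Therefore
\[
\frac1{2\pi i}\int_{j\pi-i\infty}^{j\pi+i\infty}gK\,d\vp
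=\frac1{\pi}\int_0^\infty g(t,j\pi+is)\,\re K(j\pi+is,\vt)\,ds=D_j\,.
\]

For the excluded values of $\vt$, average the limits of (\ref{master}) from the two sides. The left side is continuous in $\vt$. The point masses $\pm\frac12$ in $P$ cancel, in agreement with $P(s,0)=0$, and an image that is present on one side only gets weight $\frac12$. Finally, the right side is continuous up to real $t\neq|\vt_k|$.
\end{proof}

We call $[m\pi,(m+1)\pi]$ the \emph{window}. For real $t$ all phases can be made explicit. If $\vp$ is in the window, then $t+\vp\in(2m\pi,2(m+1)\pi)$ and $|t-\vp|<\pi$. By (\ref{phase}), the phase of $g(t,\vp)$ is $\e^{-i\pi(m+1)\Delta}$ for $\vp<t$ and $\e^{-i\pi m\Delta}$ for $\vp>t$. It stays constant along the two vertical lines, where $\cos t-\cos\vp$ is real and nonzero. Thus
\begin{align}\label{real}
G(t,\vt)={}&\e^{-i\pi(m+1)\Delta}\Bigg[\ \sideset{}{'}\sum_{m\pi\le|\vt_k|<t}|2\cos t-2\cos\vt_k|^{-\Delta}+d_m\Bigg]\nonumber\\
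&+\e^{-i\pi m\Delta}\Bigg[\ \sideset{}{'}\sum_{t<|\vt_k|\le(m+1)\pi}|2\cos t-2\cos\vt_k|^{-\Delta}-d_{m+1}\Bigg],
\end{align}
where the $d_j$ are real:
\be\label{d}
d_j=(2\sigma_j)^{-2\Delta}\big[I(\sigma_j,j\pi+\vt)+I(\sigma_j,j\pi-\vt)\big]\,,\qquad \sigma_j=\Big|\sin\frac{t-j\pi}2\Big|\,,
\ee
\be\label{I}
I(\sigma,\psi)=\int_0^\infty P(s,\psi)\left(1+\frac{\sinh^2(s/2)}{\sigma^2}\right)^{-\Delta}ds\,,\qquad |I|\le\frac12\,.
\ee

The terms have a simple interpretation. The factor $(2\sigma_j)^{-2\Delta}=|g(t,j\pi)|$ is the weight of a geodesic that runs into the particle, so $d_j$ describes diffraction on the tip. An image in the window has $t=m\pi+t'$ and $\vt_k=\pm(m\pi+\vt')$ with $t',\vt'\in[0,\pi]$, and contributes $\e^{-i\pi m\Delta}g(t',\vt')$. It is an ordinary image shifted $m$ times by the map $(t,\vt)\mapsto(t+\pi,\vt\pm\pi)$ used in \cite{AKT}, \emph{always with the same sign}. This reflects conservation of angular momentum: a ray passes the particle on the same side at each crossing of the bulk.

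As a check, take $A=\frac23$, $\Delta=1$, $t=\frac{3\pi}2$ and $\vt=0$. The images $k=\pm1$ contribute $1$ each, and $d_2=0$. The substitution $y=\sinh(s/2)$ gives
\[
d_1=-\frac3{2\pi}\int_0^\infty\frac{dy}{(1+y^2)(1+2y^2)(1+4y^2)}=\frac{3\sqrt2-5}4\,.
\]
So $G=\frac34(1+\sqrt2)$, in agreement with (\ref{D1}). The image method gives $G_{\rm im}=-\frac12$.

\section{Comparison with the image method. Integer $1/A$}\label{integer}

If $j/A$ is an integer, the two kernels in (\ref{D}) cancel:
\be\label{vanish}
D_j=0\qquad\text{for }\ j/A\in\Z\,.
\ee
In particular $D_0=0$ for every $A$. For $A=1/r$ with integer $r$, all diffraction terms vanish. The two intervals $m\pi\le|\vp|\le(m+1)\pi$ together cover the circle $\vp\sim\vp+2\pi$ once, so (\ref{master}) becomes
\be
G(t,\vt)=\sum_{k=0}^{r-1}g\Big(t,\vt+\frac{2\pi k}r\Big)
\ee
for every $m$. This recovers the orbifold result of \cite{AK,BGL}, and explains why the motion of the window cannot be seen on orbifolds.

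\section{Comparison with the image method. Non-integer $1/A$}\label{noninteger}

\subsection{Equal time and spacelike correlators}

Since $D_0=0$, the case $m=0$ of (\ref{master}) extends by analyticity to $|\re t|<\pi$. For real $|t|<\pi$ it reads $G=G_{\rm im}-d_1$. Thus $-d_1$ is the long-range correction observed in \cite{AK}.

At spacelike separation, $|t|<|\vt|\le\pi A$, all terms of $G_{\rm im}$ are positive, so $G_{\rm im}\ge(2\cos t-2\cos\vt)^{-\Delta}$. By (\ref{d}) and (\ref{I}), $|d_1|\le(2+2\cos t)^{-\Delta}$. Hence, for every $\Delta>0$,
\be\label{bound}
\left|\frac{G}{G_{\rm im}}-1\right|\le\left(\frac{\cos t-\cos\vt}{1+\cos t}\right)^{\Delta}\le\left|\sin\frac\vt2\right|^{2\Delta}.
\ee
The error can therefore be appreciable at large $\Delta$ only for small deficits and large separations. At the largest separation, $\vt=\pi A$,
\be
G-G_{\rm im}=\frac{\sin(\pi/A)}{\pi A}\int_0^\infty\frac{(2\cosh s+2\cos t)^{-\Delta}}{\cosh(s/A)+\cos(\pi/A)}\,ds\,.
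\ee
The sign of the correction there is $(-1)^{\lfloor1/A\rfloor}$, so it changes at every orbifold point.

\subsection{Removing the discontinuities}

The image sum jumps when some $|\vt_k|$ crosses an edge of the window. The jump is cancelled by that of $I(\sigma,\psi)$, from $-\frac12$ to $\frac12$, at $\psi\in2\pi A\Z$. In the theory of wedge diffraction such transitions are described by error functions \cite{Pauli,KP}. Here that description holds with a bound that depends only on $\Delta$.

\begin{theorem}\label{uniform}
Let $\Delta>\frac12$, $0<\sigma\le1$, $\lambda=\sqrt\Delta/(2\sigma)$ and $\psi_k=\psi+2\pi Ak$. Put
\be\label{E}
E(\sigma,\psi)=\frac12\lim_{M\to\infty}\sum_{|k|\le M}\sgn(\psi_k)\,\e^{\lambda^2\psi_k^2}\erfc\big(\lambda|\psi_k|\big)\,.
\ee
Then $I(\sigma,\psi)=\kappa\,E(\sigma,\psi)$ with a factor $\kappa$ that satisfies, for all $A$, $\sigma$ and $\psi$,
\be\label{kappa}
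1\le\kappa\le\frac{\sqrt\Delta\,\Gamma(\Delta-\frac12)}{\Gamma(\Delta)}=1+\frac3{8\Delta}+O(\Delta^{-2})\,.
\ee
\end{theorem}

\begin{proof}
The partial fraction expansion of the cotangent gives $P=\frac1\pi\sum_k\psi_k/(s^2+\psi_k^2)$. For large $k$ the terms $\pm k$ add up to $O((1+s)/k^2)$, so we may integrate term by term against a Gaussian. The standard integral
\[
\frac1\pi\int_0^\infty\frac{\psi\,\e^{-\lambda^2s^2}}{s^2+\psi^2}\,ds=\frac12\sgn(\psi)\,\e^{\lambda^2\psi^2}\erfc(\lambda|\psi|)
\]
then shows that
\be\label{Egauss}
E(\sigma,\psi)=\int_0^\infty P(s,\psi)\,\e^{-\lambda^2s^2}ds\,.
\ee
Set $s=2\sigma x$. Since $x\le\sinh(\sigma x)/\sigma\le\sinh x$ and $\cosh^2x\le\e^{x^2}$,
\[
\e^{-\Delta x^2}\le\left(1+\frac{\sinh^2(s/2)}{\sigma^2}\right)^{-\Delta}\le(1+x^2)^{-\Delta}.
\]
As $P$ has constant sign, the left inequality gives $\kappa\ge1$. For the upper bound, note that $|P|$ is non-increasing in $x$ while $\e^{\Delta x^2}(1+x^2)^{-\Delta}$ is increasing. Chebyshev's integral inequality with the weight $\e^{-\Delta x^2}$ gives
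\[
\int_0^\infty|P|\,(1+x^2)^{-\Delta}dx\le\frac{\int_0^\infty(1+x^2)^{-\Delta}dx}{\int_0^\infty\e^{-\Delta x^2}dx}\ \int_0^\infty|P|\,\e^{-\Delta x^2}dx\,.
\]
The ratio of integrals is the constant in (\ref{kappa}).
\end{proof}

Replacing $I$ by $E$ in (\ref{real})--(\ref{d}) gives an improved geodesic prescription. It is continuous across the edges of the window, since by (\ref{Egauss}) $E$ has the same jumps as $I$. It reproduces each image term exactly, and each diffraction integral $I$ with relative error $O(1/\Delta)$, uniformly in $A$, $t$ and $\vt$.

At fixed $t,\vt$ with no $|\vt_k|$ equal to $j\pi$, we can expand $P$ at $s=0$ in (\ref{Egauss}). Using $P(0,j\pi+\vt)+P(0,j\pi-\vt)=K(j\pi,\vt)/\pi$, we get
\be\label{dlarge}
d_j=(2\sigma_j)^{-2\Delta}\left[\frac{\sigma_j\,K(j\pi,\vt)}{\sqrt{\pi\Delta}}+O(\Delta^{-3/2})\right].
\ee

\subsection{Non-equal time correlators}

\subsubsection{Singularities}

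Define the boundary light cone and the diffraction fronts by
\be
L=\{(t,\vt):\ t\equiv\pm\vt\ \ \mathrm{mod}\ 2\pi A\}\,,\qquad T=\{(j\pi,\vt):\ j\in\Z,\ j/A\notin\Z\}\,.
\ee

\begin{theorem}\label{sing}
Let $\Delta>\frac12$. The set of real points at which $G$ is not analytic is exactly $L\cup T$. If $(j\pi,\vt)\in T\setminus L$ and $j\ge1$, then as $\delta=t-j\pi\to0$ along the real axis,
\be\label{front}
G(t,\vt)\sim\frac{\e^{-i\pi j\Delta}\,\Gamma(\Delta-\frac12)}{2i\sqrt\pi\,A\,\Gamma(\Delta)}\ \frac{\sin(j\pi/A)}{\cos(\vt/A)-\cos(j\pi/A)}\ (i\delta)^{1-2\Delta}\,.
\ee
\end{theorem}

\begin{proof}
Let $(t_0,\vt_0)\notin L\cup T$, so that $K(\,\cdot\,,\vt_0)$ is regular at $t_0$. For $(t,\vt)$ near this point with $\im t<0$, use (\ref{hankel}) with $a=t_0-h$, $b=t_0+h$ and small fixed $h$. Since $K$ has no pole on $[a,b]$, we can raise the horizontal piece of $H$ to the real axis. The vertical pieces stay away from all cuts and poles, so they are holomorphic in a full complex neighbourhood of $(t_0,\vt_0)$. For the horizontal piece there are two cases.
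\begin{itemize}
\item If $t_0\notin\pi\Z$, no upper cut meets the strip $a\le\re\vp\le b$. We raise the piece further to $\im\vp=h$, extending the sides with it. The whole integral is then holomorphic near $(t_0,\vt_0)$.
\item If $t_0=j\pi$ with $j/A\in\Z$, then $g$ is even and $K$ is odd about $\vp=j\pi$. The horizontal piece vanishes.
\end{itemize}
So $G$ is analytic outside $L\cup T$.

Now fix $\vt$ and let $t\to|\vt_k|\notin\pi\Z$. In (\ref{real}) one term, or two equal terms, diverge, and the others stay bounded. Next let $t\to j\pi$ with $(j\pi,\vt)\in T\setminus L$. All terms except $d_j$ stay bounded. Substituting $s=2\sigma_jx$ in (\ref{I}), and using dominated convergence with the majorant $(1+x^2)^{-\Delta}$, we find
\[
d_j\sim|\delta|^{1-2\Delta}\,\frac{K(j\pi,\vt)}\pi\int_0^\infty\frac{dx}{(1+x^2)^{\Delta}}
=|\delta|^{1-2\Delta}\,K(j\pi,\vt)\,\frac{\Gamma(\Delta-\frac12)}{2\sqrt\pi\,\Gamma(\Delta)}\,.
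\]
In (\ref{real}), $d_j$ is multiplied by $\e^{-i\pi(j+1)\Delta}$ for $\delta>0$ and by $-\e^{-i\pi(j-1)\Delta}$ for $\delta<0$. This gives (\ref{front}). The divergences just found and their reflections $t\to-t$ are dense in $L\cup T$, and the singular set is closed.
\end{proof}

The angular factor in (\ref{front}) is proportional to the kernel of $\e^{-ij\pi|\partial_\vt|}$ on the circle of length $2\pi A$. For $j=1$ this is the Cheeger--Taylor diffraction coefficient of a cone \cite{CT}. For integer $\Delta$ the singularities can also be read from the closed forms of \cite{AK}. For real $\Delta$, the phase-matching argument of \cite[\S3.1]{BGL} locates the points of $L$ with $t\in\pi\Z$.

Theorem~\ref{sing} shows that the singularities of $G_{\rm im}$ at $t\in\pm\vt_k+2\pi\Z$ are spurious unless they lie on $L\cup T$. It also gives a converse to section~\ref{integer}: \emph{if $1/A\notin\Z$ and $\Delta>\frac12$, no finite linear combination of images equals $G$ on an open set.} Indeed, such an equality would extend to all $t$ in the lower half-plane. But for generic $\vt$ every image is regular at $t=\pi$, and $G$ is not.

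\subsubsection{Large conformal dimension}

Fix $t\in(m\pi,(m+1)\pi)$ and $\vt$, with no $|\vt_k|$ equal to $m\pi$, $t$ or $(m+1)\pi$. Let $S$ consist of the values $|\vt_k|$ in the window and of those edges $j\pi$, $j\in\{m,m+1\}$, for which $j/A\notin\Z$. Since $1/A\notin\Z$, at least one edge belongs to $S$.

\begin{theorem}\label{large}
(a) If $|\cos t-\cos\vp|$ has a unique minimizer $\vp_*$ in $S$, then
\be\label{rate}
\lim_{\Delta\to\infty}\frac1\Delta\log|G(t,\vt)|=-\log|2\cos t-2\cos\vp_*|\,.
\ee
(b) Let $j\pi$ be an edge in $S$, and let $\beta$ be its distance to the nearest other point of $S$. If
\be\label{dom}
\sqrt2\,\Big|\sin\frac{t-j\pi}2\Big|<\sin\frac\beta2\,,
\ee
or if $S$ has no other point, then $d_j$ exceeds all other terms of (\ref{real}) exponentially.

\noindent(c) If $A$ is irrational, then for almost every $(t,\vt)$ with $t>\pi$ the ratio $|G_{\rm im}/G|$ tends exponentially to $0$ or to $\infty$ as $\Delta\to\infty$.
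\end{theorem}

\begin{proof}
By (\ref{vanish}), the nonzero terms of (\ref{real}) are labelled by points of $S$. Two images with the same $|\vt_k|$ give equal terms and cannot cancel. For an edge in $S$ we have $K(j\pi,\vt)\ne0$. By (\ref{dlarge}), each $\vp\in S$ therefore contributes $|2\cos t-2\cos\vp|^{-\Delta}$ times a factor whose modulus is of order $1$ or $\Delta^{-1/2}$. This proves (a).

With $\delta=|t-j\pi|$, the edge is the unique minimizer when $1-\cos\delta<\cos\delta-\cos\beta$. This is (\ref{dom}), which proves (b).

For (c), the exponential rate of $G_{\rm im}$ is given by (\ref{rate}) with $S$ replaced by $S_{\rm im}=\{|\vt_k|:|\vt_k|<\pi\}$. If $A$ is irrational and $\vt$ avoids a countable set, the numbers $\cos\vt_k$ are pairwise distinct and differ from $\pm1$. For $m\ge1$ the sets $S$ and $S_{\rm im}$ are then disjoint, and all their points have distinct cosines. So, for all but finitely many $t$ in the window, the numbers $|\cos t-\cos\vp|$ with $\vp\in S\cup S_{\rm im}$ are nonzero and distinct. Both rates then exist, and they differ.
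\end{proof}

Part (b) applies already for $t$ slightly below $\pi$. There, increasing $\Delta$ makes the image method worse. This accounts for the observation of \cite{AK} that the large $\Delta$ limit fails in some temporal regions.

\section{Spinning particles}\label{spinning}

A spinning particle is described by the metric (\ref{metric}) with the identification $(t,\vt)\sim(t+2\pi B,\vt+2\pi A)$, where $0<|B|<A$. The space has closed timelike curves near the tip. Following \cite{Li}, we keep this region and use the modes that are regular at $\rho=0$. With both signs of $\mu$ included, the mode sum is
\be\label{GB}
G_B(t,\vt)=\sum_{n\ge0}\ \sum_{\mu:\ A\mu-B\omega\in\Z}\frac{c(n)\,c(n+|\mu|)}{A-B\sgn\mu}\,\e^{-i\omega t+i\mu\vt}\,,\qquad\omega=\Delta+2n+|\mu|\,.
\ee
For $\mu>0$ the coefficients are those of eq.~(4.6) of \cite{Li}, with $\beta_+=A$ and $\beta_-=-B$. Those for $\mu<0$ follow by parity. We assume $B(\Delta+2n)\notin\Z$ for all $n$, so that no mode has $\mu=0$.

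Write $t_k=t+2\pi Bk$ and $m_k=\lfloor\re t_k/\pi\rfloor$. Let $D^\infty_j$ be given by (\ref{D}) with $P(s,\psi)$ replaced by $\psi/[\pi(s^2+\psi^2)]$.

\begin{theorem}\label{spin}
(a) Let $\im t<0$, and let no $\re t_k$ or $\vt_k$ belong to $\pi\Z$. Then
\be\label{spinsum}
G_B=\sum_{k\in W}g(t_k,\vt_k)+\lim_{M\to\infty}\sum_{|k|\le M}\big[D^\infty_{m_k}-D^\infty_{m_k+1}\big](t_k,\vt_k)\,,
\ee
where $W$ is the finite set of $k$ with $\lfloor|\vt_k|/\pi\rfloor=\lfloor|\re t_k|/\pi\rfloor$.

\noindent(b) If $B$ is irrational and $\Delta>\frac12$, then $G_B$ is not analytic at any real point. The commutator $G_B(t,\vt)-G_B(-t,-\vt)$ does not vanish on any open set.
\end{theorem}

\begin{proof}
(a) Let $G_\infty(t,\vt)=\int d\mu\,F_{|\mu|}(t)\,\e^{i\mu\vt}$. Integrating the first formula of (\ref{hankel}) over $\mu$ gives the second one for $G_\infty$, with the kernel
\[
K_\infty(\vp,\vt)=\frac1{\vp+\vt}+\frac1{\vp-\vt}\,.
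\]
The contour deformation in Theorem~\ref{main} applies unchanged, for either sign of $m$. It identifies the right side of (\ref{spinsum}) with $\lim_M\sum_{|k|\le M}G_\infty(t_k,\vt_k)$. The set $W$ is finite because $|B|<A$.

The shift to $(t_k,\vt_k)$ multiplies each mode by $\e^{2\pi ikx}$, where $x=A\mu-B\omega$ and $dx/d\mu=A-B\sgn\mu>0$. At fixed $n$, the integrand in the variable $x$ is integrable, of bounded variation and continuous at the integers. Poisson summation therefore gives the $n$-th term of (\ref{GB}). The symmetric partial sums are bounded by a constant times the sum of the $L^1$ norm and the total variation. Both decay exponentially in $n$, so the limit commutes with the sum over $n$.

(b) Let $x_n$ be the fractional part of $B(\Delta+2n)$, and put $\alpha_\pm=A\mp B$ and $u_\pm=(t\mp\vt)/\alpha_\pm$. The allowed momenta are $\mu=(x_n+p)/\alpha_+$ and $\mu=-(1-x_n+p)/\alpha_-$, with integer $p\ge0$. Take real $t,\vt$ with $u_\pm\notin2\pi\Z$.

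Stirling's formula gives $c^{(r)}(y)=O((1+y)^{\Delta-1-r})$. Summing by parts more than $\Delta+1$ times, we obtain
\[
\sum_{p\ge0}c\Big(n+\frac{x+p}{\alpha_\pm}\Big)z^p=\frac{c(n)}{1-z}+O\big((1+n)^{\Delta-2}\big)\,,
\]
uniformly for $x\in[0,1]$ and for $|z|<1$ bounded away from $z=1$. Hence
\[
G_B(t-i\epsilon,\vt)=\sum_nc(n)^2\,\e^{-i(\Delta+2n)(t-i\epsilon)}\Big[\Psi(x_n)+O(\epsilon)+O\big(\tfrac1{1+n}\big)\Big],
\]
\[
\Psi(x)=\frac{\e^{-ixu_+}}{\alpha_+(1-\e^{-iu_+})}+\frac{\e^{-i(1-x)u_-}}{\alpha_-(1-\e^{-iu_-})}\,.
\]
Now choose $t=j\pi-2\pi Bk$ with integers $j\ne0$ and $k$. Then $\e^{-i(\Delta+2n)t}=\e^{-i\pi j\Delta}\e^{2\pi ikx_n}$. By Weyl's equidistribution theorem, the arithmetic means of $\e^{2\pi ikx_n}\Psi(x_n)$ converge to
\[
\int_0^1\e^{2\pi ikx}\,\Psi(x)\,dx=-iK_\infty(j\pi,\vt_k)=-\frac{2\pi ij}{j^2\pi^2-\vt_k^2}\ne0\,.
\]
We have $c(n)^2\sim n^{2\Delta-2}/\Gamma(\Delta)^2$. By partial summation, the means with weights $n^{2\Delta-2}\e^{-2n\epsilon}$ have the same limit as $\epsilon\to0$. Therefore
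\be
\lim_{\epsilon\to0}\epsilon^{2\Delta-1}G_B(t-i\epsilon,\vt)=\frac{\e^{-i\pi j\Delta}\,\Gamma(\Delta-\frac12)}{2i\sqrt\pi\,\Gamma(\Delta)}\,K_\infty(j\pi,\vt_k)\ne0\,.
\ee
(The constant agrees with (\ref{front}), which was derived in a different way.) For irrational $B$ these points $(t,\vt)$ are dense, so $G_B$ is nowhere analytic.

Finally, since $\omega\ge|\mu|$, the distribution $G_B(t,\vt)$ is the boundary value of a function holomorphic in the tube $\im(t\pm\vt)<0$. Likewise $G_B(-t,-\vt)$ comes from the opposite tube. If they agreed on an open set, the edge-of-the-wedge theorem \cite{SW} would make $G_B$ analytic there.
\end{proof}

In particular, the commutator is nonzero at spacelike separation. For irrational $B$, the sum (\ref{GB}) is therefore not the Wightman function of a local boundary operator. This statement concerns the regular modes of the point-particle geometry. It says nothing about sources of finite size that remove the closed timelike curves.

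\section{Conclusion}

We have written the GKPW correlator on a static cone as a finite sum of geodesic images and two diffraction integrals, for every deficit, dimension and time. The corrections to the geodesic approximation are due to scattering on the particle, as suggested in \cite{AK}. In addition, the set of contributing geodesics changes with time. For non-integer $1/A$ there are three regimes.
\begin{itemize}
\item At spacelike separation, the image method has relative error at most $|\sin(\vt/2)|^{2\Delta}$. Its discontinuities are removed by (\ref{E}).
\item At timelike separation with $t<\pi$, it has the correct images, but diffraction dominates them exponentially near $t=\pi$.
\item For $t>\pi$ the images must be taken from the window $m\pi\le|\vt_k|\le(m+1)\pi$, with $m=\lfloor t/\pi\rfloor$. For irrational $A$, the usual method has the wrong exponential order almost everywhere.
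\end{itemize}
The same window rule holds for spinning particles, where for irrational $B$ the diffraction fronts fill the boundary densely.

All of these results concern a free probe field on a fixed background. We have not determined how the fronts at $t=j\pi$ are smoothed by the recoil or the finite size of the particle.

\end{document}
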